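\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Gr}{\operatorname{Gr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}
\title[Bochner's Tube Theorem in Every Degree]
{Bochner's Tube Theorem\\ in Every Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $V$ be any open subset of $\R^n$. We prove that the analytic cohomology
$H^q(V+i\R^n,\cO)$ vanishes if and only if $H^q(V,V\cap D;\C)$ vanishes for
every half-space~$D$. A similar criterion decides when cohomology extends to a
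larger tube, and we describe classes by their periods. If the $q^{\rm th}$
Betti number of $V$ is finite, then $\dbar$ has closed range in degree $q$ if
and only if the $(q-1)^{\rm st}$ homology of every hyperplane section injects
into that of~$V$. We apply these results to tubes over non-convex symmetric
cones.
\end{abstract}
\maketitle

\section{Introduction}
A holomorphic function on a connected tube $V+i\R^n$ extends to the tube over
the convex hull of~$V$. One way to read this theorem of Bochner~\cite{bo} is
that holomorphic functions remember only which half-spaces meet the base. When
$V$ is not convex, the rest of its geometry must be sought in higher
cohomology. Gindikin~\cite{g} began a theory of this cohomology parallel to
Bochner's, and this programme was the chief motive for the smoothly
parameterised \v{C}ech cohomology of Bailey, Eastwood, and
Gindikin~\cite{beg}. Their work provides a complex that computes the
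cohomology of certain non-convex tubes. It leaves open in which degrees the
cohomology is non-zero, and what it consists of.

Here we treat these questions for an arbitrary open set~$V$, with no
assumption of symmetry, boundary regularity, or growth. Vanishing and extension
of cohomology in a given degree turn out to be decided by the way $V$ meets
half-spaces. Provided one Betti number is finite, the Hausdorff property is
decided by the way it meets hyperplanes.

The closest earlier results are of three kinds. Morimoto~\cite{m1} treated
complements of closed convex tubes, and introduced the ultra-hyperfunctions
that we use as coefficients. He also decomposed their singularities modulo
entire functions~\cite{m2}. Secondly, under growth conditions the Laplace
transform is available. It was applied to special cones in \cite{g,fg,gi}, and
to tempered cohomology with constructible coefficients by Kashiwara and
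Schapira~\cite{ks2} and D'Agnolo~\cite{da}. Thirdly, the idea that the homology
of sublevel sets controls solvability is due to Treves~\cite{t}, who studied
model complexes in Sobolev spaces. As for the Hausdorff property,
Chakrabarti~\cite{c} asks which features of the geometry of a domain it
reflects, and computes the cohomology of generalised Hartogs figures. We know
of no earlier criterion of either type for general tubes.

The proofs rest on two facts. The first is that the spaces of holomorphic
functions on convex tubes generate a \emph{distributive} lattice, so that any
finite number of them may be split simultaneously. We prove this with the
\v{C}ech theory of~\cite{beg}; it was suggested by the dictionary between
polytopes and toric line bundles in~\cite{fltz}. The second is an existence
theorem for $\dbar$ with vector-valued weights that need not be convex. The
results are stated in \S\ref{form} and proved in
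\S\S\ref{ultra}--\ref{closed}. In \S\ref{cones} we find all the degrees in
which cohomology occurs for the three families of cones in \cite[\S6]{beg}.

\section{Formulation of the results}\label{form}
Throughout, $n\geq2$, $z=x+iy\in\C^n$, and
$\langle\zeta,z\rangle=\sum\zeta_jz_j$. We write $S$ for the unit sphere
in~$\R^n$, and $T_A=A+i\R^n$ for $A\subset\R^n$. Singular homology and
cohomology have complex coefficients. A \emph{half-space} is a set
$$D=D(\xi,t)=\{x\in\R^n:\langle\xi,x\rangle>t\},\qquad
\xi\in S,\quad-\infty\leq t\leq\infty.$$
In particular, the empty set counts as a half-space.

\begin{thm}\label{van}
Let $V\subset\R^n$ be open and $q\geq0$. Then
$$H^q(T_V,\cO)=0\iff H^q(V,V\cap D)=0\mbox{ for every half-space }D.$$
More generally, let $W\subset V$ be open. The restriction
$H^q(T_V,\cO)\to H^q(T_W,\cO)$ is zero (respectively injective, surjective) if
and only if
$$H^q(V,V\cap D)\to H^q(W,W\cap D)$$
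is zero (respectively injective, surjective) for every half-space~$D$.
\end{thm}

To describe the classes themselves we need a space of coefficients. For a
continuous function $h:S\to\R$, put
$$M_h=\{(\xi,z)\in S\times\C^n:\langle\xi,x\rangle<h(\xi)\},\qquad
E(h)=H^{n-1}(M_h,\pr^{-1}\cO),$$
where $\pr:M_h\to\C^n$ is the projection. The fibres of $M_h\to S$ are convex.
By \cite[Proposition~1, Theorem~3, and \S5]{beg}, which rest on a vanishing
theorem of Jurchescu, the groups $H^k(M_h,\pr^{-1}\cO)$ are therefore computed
by the de~Rham complex in $\xi$ with smooth coefficients holomorphic in~$z$. So
they vanish for $k\geq n$, and $E(h)$ consists of the forms of top degree
modulo exact ones. For a non-empty bounded convex open set $U\subset\R^n$, let
$h_U(\xi)=\sup_{x\in U}\langle\xi,x\rangle$.

\begin{prop}\label{lattice}
If $h\leq h'$, the restriction $E(h')\to E(h)$ is injective. Thus every $E(h)$
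is a subspace of $E=\varinjlim E(h)$. In this space,
\begin{equation}\label{lat}
E(\max(h,h'))=E(h)\cap E(h'),\quad E(\min(h,h'))=E(h)+E(h').
\end{equation}
Moreover, $E(h_U)=\cO(T_U)$, compatibly with restriction.
\end{prop}
The space $E$ is Morimoto's space of ultra-hyperfunctions. For $D=D(\xi,t)$,
let $E_D$ be the union of those $E(h)$ with $h(\xi)>t$, and let
$E_\emptyset=0$.

Cover $V$ by all the open boxes $U_1,U_2,\dots$ with rational vertices whose
closures lie in~$V$, and let $N$ be the nerve of this covering. For a simplex
$I$ of $N$, write $U_I=\bigcap_{i\in I}U_i$ and $h_I=h_{U_I}$. The tubes
$T_{U_I}$ are Stein, so a class in $H^q(T_V,\cO)$ is given by a cocycle
$u=(u_I)$ with $u_I\in\cO(T_{U_I})\subset E$. Its \emph{period} over a cycle
$\sigma=\sum\sigma_II$ is $\langle u,\sigma\rangle=\sum\sigma_Iu_I\in E$. We
obtain
$$\Per:H^q(T_V,\cO)\to\operatorname{Hom}(H_q(V),E).$$
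We give $H^q(T_V,\cO)$ its usual topology, which is the same in the \v{C}ech
and Dolbeault realisations~\cite{l}.

\begin{thm}\label{per}
The image of $\Per$ consists of those linear maps that, for every
half-space~$D$, send the image of $H_q(V\cap D)$ into~$E_D$. The kernel of
$\Per$ lies in the closure of zero. It vanishes if and only if
\begin{equation}\tag{T}
H_{q-1}(V\cap D)\to H_{q-1}(V)\mbox{ is injective for every half-space }D.
\end{equation}
\end{thm}
Condition (T) is Kuiper's tightness~\cite{k}, imposed in a single degree.
Finally, recall that $H^q(T_V,\cO)$ is Hausdorff precisely when the exact
smooth $(0,q)$-forms make up a closed subspace.

\begin{thm}\label{haus}
Let $q\geq1$. If $H^q(T_V,\cO)$ is Hausdorff, then
$$H_{q-1}(V\cap\Pi)\to H_{q-1}(V)$$
is injective for every affine hyperplane~$\Pi$. The converse holds if $H_q(V)$
is finite-dimensional.
\end{thm}

\subsection{First example}
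Let $W$ be connected and $V$ its convex hull. A half-space meets $W$ if and
only if it meets~$V$. So Theorem~\ref{van} with $q=0$ gives Bochner's theorem.

\subsection{Second example}
Let $V$ be connected. Then $H^1(T_V,\cO)=0$ if and only if $H_1(V)=0$ and every
non-empty $V\cap D$ is connected.

\subsection{Third example}
Let $V$ be the complement in $\R^3$ of a closed embedded real-analytic curve.
Then $H_1(V)=\C$, so $H^1(T_V,\cO)\neq0$. A plane that does not contain the
curve meets it in a finite set. Hence $H^1(T_V,\cO)$ is Hausdorff if and only
if the curve is not planar.

\section{Ultra-hyperfunctions}\label{ultra}
The following lemma is essentially Morimoto's~\cite{m1}. We include a proof
since we need its last assertion.

\begin{lem}\label{pure}
Let $K\subset\R^n$ be a compact convex polytope. Then
$H^k(\C^n\setminus T_K,\cO)$ is $\cO(\C^n)$ for $k=0$, and zero for $0<k<n-1$.
If $K'\supset K$ is another such polytope, the restriction
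$H^{n-1}(\C^n\setminus T_K,\cO)\to H^{n-1}(\C^n\setminus T_{K'},\cO)$ is
injective.
\end{lem}
\begin{proof}
Write $H^k_Z$ for the cohomology of $\cO$ with supports in a locally closed set
$Z\subset\C^n$. For a polynomially convex compact set~$Z$, the theorem of
Martineau and Harvey \cite{ma,ha} says that $H^k_Z=0$ for $k\neq n$ and that
$H^n_Z$ is the dual of $\cO(Z)$. If $Z_2\subset Z_1$ are two such sets, then
$H^n_{Z_2}\to H^n_{Z_1}$ is injective by the Oka--Weil theorem. So
$H^k_{Z_1\setminus Z_2}=0$ for $k<n$.

We claim that $H^k_Z=0$ for $k<n$ when $Z=T_{K\cap D}$. We may suppose that
$D=\{x_1>0\}$. Take $C>\max_K|x|^2$ and
$P_\epsilon(z)=z_1+\epsilon(\langle z,z\rangle-C)$. The sets
$$Z^\epsilon=T_K\cap\{\Re P_\epsilon>0\}
=\{z\in T_K:x_1>\epsilon(C-|x|^2+|y|^2)\}$$
are bounded and open in~$Z$, and they increase to $Z$ as $\epsilon\downarrow0$.
Each has the form $Z_1\setminus Z_2$, where $Z_1$ is compact and convex and
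$Z_2=Z_1\cap\{\Re P_\epsilon\leq0\}$. So the claim follows from the exact
sequence
$$0\to{\textstyle\varprojlim^1}H^{k-1}_{Z^\epsilon}\to H^k_Z\to
\varprojlim H^k_{Z^\epsilon}\to0.$$
Taking $D\supset K$ gives the first assertion. The claim also shows that
$H^n_{T_{K'\setminus D}}\to H^n_{T_{K'}}$ is injective. Since $K$ is obtained
from $K'$ by removing finitely many half-spaces, the second assertion follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lattice}]
Write $H^k(M_h)$ for $H^k(M_h,\pr^{-1}\cO)$. Since $\pr$ is a submersion with
oriented fibres, Poincar\'e--Verdier duality \cite[Chapter~III]{ks1} gives
$$H^k(M_h)=\operatorname{Ext}^k(G_h,\cO),\qquad G_h=R\pr_!\C\,[n-1].$$
The stalks of $G_h$ compute the homology of the fibres of~$\pr$.

First let $h=h_U$. The fibre over a point of $T_U$ is~$S$. Every other fibre is
the complement in $S$ of a non-empty closed convex cone containing no line, and
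so is contractible. We obtain a distinguished triangle
$\C_{T_U}[n-1]\to G_h\to\C_{\C^n}\to$. Hence integration over $S$ is an
isomorphism $E(h_U)\to\cO(T_U)$.

Next let $K$ be a polytope and $k_K(\xi)=\min_{x\in K}\langle\xi,x\rangle$. For
$h=k_K$, the fibres are empty over $T_K$ and contractible elsewhere. Hence
$$H^k(M_{k_K})=H^k(\C^n\setminus T_K,\cO).$$

Now let $h$ be arbitrary. Given $\xi_0\in S$ and $t<h(\xi_0)$, take a cube $K$
in $\{\langle\xi_0,x\rangle\geq t\}$ with $t\xi_0$ at the centre of a face.
Then $k_K(\xi_0)=t$, and $k_K\leq h$ if the cube is large enough. So $M_h$ is
covered by the sets $M_{k_K}$ with $k_K\leq h$. A finite intersection of these
sets is another, belonging to the convex hull of the polytopes concerned. By
Lemma~\ref{pure}, the Mayer--Vietoris spectral sequence of this covering has as
its bottom row the cochain complex of a simplex with coefficients in
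$\cO(\C^n)$, and rows $1,\dots,n-2$ vanish. It follows that
$$H^0(M_h)=\cO(\C^n),\qquad H^k(M_h)=0\quad(0<k<n-1),$$
and that $E(h)\to\prod_{k_K\leq h}E(k_K)$ is injective.

Suppose $h\leq h'$ and that $u\in E(h')$ restricts to zero in $E(h)$. Each $K$
with $k_K\leq h'$ lies in some $K'$ with $k_{K'}\leq h$. By Lemma~\ref{pure},
$u$ vanishes in $E(k_K)$. So $u=0$.

Finally, $M_{\max(h,h')}=M_h\cup M_{h'}$ and $M_{\min(h,h')}=M_h\cap M_{h'}$.
We know all their cohomology in degrees other than $n-1$, and the
Mayer--Vietoris sequence reduces to
$$0\to E(\max(h,h'))\to E(h)\oplus E(h')\to E(\min(h,h'))\to0.$$
This is~(\ref{lat}).
\end{proof}

A function holomorphic on a convex tube defines an element of $E$ by
restriction to any $T_U$ with $U$ bounded. The choice of $U$ is immaterial.

\begin{lem}\label{pole}
Let $D=D(\xi_0,t)$ with $t>-\infty$. Put $f_D=1/(\langle\xi_0,z\rangle-t)$ on
$\{\langle\xi_0,x\rangle<t\}$, or $f_D=1$ if $t=\infty$. Then $f_D\notin E_D$.
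\end{lem}
\begin{proof}
This is clear for $t=\infty$. Otherwise, suppose $f_D\in E(b)$ with
$b(\xi_0)>t$. Let $U$ be the unit ball with centre $(t-1)\xi_0$, and $U'$ the
convex hull of $U$ and the ball of radius $\delta$ about $t\xi_0$. Then
$h_{U'}(\xi)$ differs from $h_U(\xi)$ only where
$\langle\xi,\xi_0\rangle>1-\delta$, and there it equals
$t\langle\xi,\xi_0\rangle+\delta$. So $h_{U'}\leq\max(h_U,b)$ for
small~$\delta$. By (\ref{lat}), $f_D$ extends to $T_{U'}$. But it has a pole at
$t\xi_0$.
\end{proof}

\begin{prop}\label{split}
Let $(W_\alpha)_{\alpha\in A}$ be a finite family of non-empty bounded convex
open sets. Let $J$ run through the non-empty subsets of $A$ of the form
$\{\alpha:W_\alpha\cap D_J=\emptyset\}$ for some half-space~$D_J$. Let $W^J$ be
the convex hull of $\bigcup_{\alpha\in J}W_\alpha$. Then there are linearly
independent subspaces $E_J\subset E$ such that $E_J\subset\cO(T_{W^J})$ and
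$$\cO(T_{W_\alpha})=\bigoplus_{J\ni\alpha}E_J\quad\mbox{for every }\alpha.$$
\end{prop}
\begin{proof}
Put $h_\alpha=h_{W_\alpha}$ and $X_\alpha=E(h_\alpha)$. By (\ref{lat}), these
spaces generate a distributive lattice. For the moment let $J$ be any non-empty
subset of~$A$. Put $X_J=\bigcap_{\alpha\in J}X_\alpha=\cO(T_{W^J})$, and choose
a complement $E_J$ in $X_J$ to
$$X_J\cap\sum_{\alpha\notin J}X_\alpha=\sum_{\alpha\notin J}X_{J\cup\{\alpha\}}.$$
Descending induction gives $X_J=\sum_{J'\supset J}E_{J'}$. Suppose
$\sum e_J=0$ with $e_J\in E_J$, and take $J$ minimal with $e_J\neq0$. All other
non-zero terms lie in $\sum_{\alpha\notin J}X_\alpha$. Then so does $e_J$,
contrary to the choice of~$E_J$. Thus the $E_J$ are independent.

If $J=A$, take $D_J=\emptyset$. If $J\neq A$ and $E_J\neq0$, then by
(\ref{lat}) there is a $\xi$ with
$t:=\max_{\alpha\in J}h_\alpha(\xi)<\min_{\alpha\notin J}h_\alpha(\xi)$. Take
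$D_J=D(\xi,t)$.
\end{proof}

\section{Vanishing, extension, and periods}\label{proofs}
Let $L\subset N$ be the nerve of those boxes whose closures lie in~$W$. Let
$N(D)$ consist of the simplices $I$ with $U_I\cap D\neq\emptyset$. Thus
$$I\in N(D(\xi,t))\iff h_I(\xi)>t.$$
By the nerve theorem, the inclusions among $N$, $L$, $N(D)$, and $L\cap N(D)$
model those among $V$, $W$, $V\cap D$, and $W\cap D$.

Let $\Gamma$ stand for $N$, for $L$, or for the pair $(N,L)$. Write
$C^\bullet(\Gamma,\cO)$ for its \v{C}ech complex, and $C^\bullet(\Gamma|D)$ for
the complex of its scalar cochains that vanish on~$N(D)$. Each kind of complex
gives a long exact sequence for the pair $(N,L)$. A subscript $j$ means that
only the first $j$ boxes are used.

Apply Proposition~\ref{split} to the sets $U_I$ with $I\in N_j$, writing $U^J$
for the convex hulls. We obtain
\begin{equation}\label{dec}
C^\bullet(\Gamma_i,\cO)=\bigoplus_JE_J\otimes C^\bullet(\Gamma_i|D_J)
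\qquad(i\leq j).
\end{equation}
This decomposition respects the differentials, the restrictions in~$i$, and the
long exact sequences. In particular, every cocycle on $\Gamma_j$ is a finite
sum of products $fc$, where $f\in\cO(T_{U^J})$ and $c$ is a scalar cocycle
in $C^\bullet(\Gamma_j|D_J)$.

Two lemmas take us from $\Gamma_j$ to~$\Gamma$. We use the Mittag-Leffler
theorem in the following form \cite[\S3.2]{w}. A projective sequence of
Fr\'echet spaces $Z_j$ has $\varprojlim^1Z_j=0$ if for each $j$ there is a $k$
such that, for all $l\geq k$, the image of $Z_l$ in $Z_j$ is dense in the image
of~$Z_k$.

\begin{lem}\label{lim}
$H^q(\Gamma,\cO)=\varprojlim H^q(\Gamma_j,\cO)$.
\end{lem}
\begin{proof}
Restriction of cochains is surjective. So it suffices to show that
$\varprojlim^1Z_j=0$, where $Z_j$ is the space of cocycles in
$C^{q-1}(\Gamma_j,\cO)$. Entire functions are dense in $\cO(T_{U^J})$. Hence the
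products of entire functions with scalar cocycles span a dense subspace
of~$Z_j$. The scalar cocycles on $\Gamma_j$ form a finite-dimensional space, so
the images in it of the scalar cocycles on $\Gamma_k$ stabilise as
$k\to\infty$. The Mittag-Leffler theorem applies.
\end{proof}

\begin{lem}\label{unif}
Let $\phi_D$ be one of the maps in the long exact sequence of the groups
$H^\bullet(\Gamma|D)$, or else the connecting map $H^{q-1}(N(D))\to H^q(N|D)$.
Suppose that $\phi_D=0$ for every~$D$. Then for each $j$ there is a $k\geq j$
such that, for every~$D$, the corresponding map for $N_k$ becomes zero on
restriction to~$N_j$.
\end{lem}
\begin{proof}
We prove the transposed statement. The transpose $\psi$ of $\phi_D$ is a map
between homology groups, natural in the triple $(N,L,N(D))$. For each $i$
choose a box $U_{\nu i}\supset\overline{U_i}$, taking it from $L$ if $U_i$
belongs to~$L$. Then $\nu$ is a simplicial map and $h_{\nu I}>h_I$. Choose $j'$
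with $\nu N_j\subset N_{j'}$.

Fix $D_0$. The homology of $(N_{j'},L_{j'},N_{j'}(D_0))$ is finite-dimensional,
so its image under $\psi$ dies in $(N_k,L_k,N_k(D_0))$ for some $k\geq j'$. If
the parameters of $D$ are close to those of $D_0$, then
$$\nu N_j(D)\subset N_{j'}(D_0)\quad\mbox{and}\quad N_k(D_0)\subset N_k(D).$$
Hence the map $\nu:(N_j,L_j,N_j(D))\to(N_k,L_k,N_k(D))$ kills the image
of~$\psi$. This map of triples is contiguous to the inclusion, because
$U_{I\cup\nu I}=U_I$. So $k$ serves for all $D$ near~$D_0$. The parameter space
$S\times[-\infty,\infty]$ is compact, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{van}]
Let $\phi$ be a map in the long exact sequence of the groups
$H^\bullet(\Gamma,\cO)$, and $\phi_D$ its scalar counterpart. We show that
$\phi=0$ if and only if $\phi_D=0$ for all~$D$. This is enough: the restriction
map is injective when its predecessor is zero, and surjective when its
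successor is zero. The vanishing criterion is the case $W=V$.

Suppose that every $\phi_D$ is zero. Given $j$, take $k$ from Lemma~\ref{unif}
and apply (\ref{dec}) to~$N_k$. We see that each class in the image of $\phi$
vanishes on~$N_j$. By Lemma~\ref{lim}, $\phi=0$.

Conversely, suppose $\phi_D[c]=[c']\neq0$, and let $f_D$ be as in
Lemma~\ref{pole}. The boxes $U_I$ on which $c$ or $c'$ is non-zero do not
meet~$D$. So $f_Dc$ and $f_Dc'$ are holomorphic cocycles, and
$\phi[f_Dc]=[f_Dc']$. Choose a finite relative cycle $\sigma$ with
$\langle c',\sigma\rangle=1$. Its boundary lies in $N(D)$, or in $L\cup N(D)$
if $c'$ is a cochain of the pair $(N,L)$. If $f_Dc'$ were the coboundary
of~$w$, then in either case
$$f_D=\langle w,\partial\sigma\rangle\in\sum_{I\in N(D)}E(h_I)\subset E_D.$$
This contradicts Lemma~\ref{pole}. So $\phi\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{per}]
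Let $P_j$ be the space of cocycles in $C^q(N_j,\cO)$ whose periods over all
cycles of $N_j$ vanish. Let $B_J$ be the space of scalar coboundaries on $N_j$
that vanish on $N(D_J)$. By (\ref{dec}), $P_j=\bigoplus_JE_J\otimes B_J$. Thus
$P_j$ is the image of $\bigoplus_J\cO(T_{U^J})\otimes B_J$. We give it the
quotient topology, which is Fr\'echet and finer than that of $C^q(N_j,\cO)$.
The restrictions $P_{j+1}\to P_j$ are continuous by the closed graph theorem.
Products of entire functions with scalar coboundaries span a dense subspace
of~$P_j$, and they extend to coboundaries on~$N$. This has two consequences:
$\varprojlim^1P_j=0$, and $\ker\Per$ lies in the closure of zero.

Condition (T) says that $H^{q-1}(N(D))\to H^q(N|D)$ is always zero. The classes
of the elements of $B_J$ make up the image of the corresponding map for~$N_j$.
So if (T) holds, Lemma~\ref{unif} shows that for each $j$ there is a $k$ such
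that $P_k$ restricts to coboundaries on~$N_j$. By Lemma~\ref{lim}, $\Per$ is
injective. If (T) fails, some non-zero $[c]\in H^q(N|D)$ dies in $H^q(N)$. Then
$[f_Dc]$ has no periods, and it is non-zero by the previous proof.

Periods over cycles in $N(D)$ evidently lie in~$E_D$. Conversely, let
$\pi:H_q(V)\to E$ have this property. For a non-zero cycle $\sigma$ put
$h_\sigma=\min\{h_I:\sigma_I\neq0\}$. For each $\xi$, the homologous cycle
$\nu\sigma$ lies in $N(D(\xi,h_\sigma(\xi)))$. So $\pi[\sigma]\in E(h)$ for
some $h$ with $h(\xi)>h_\sigma(\xi)$. By compactness of $S$ and (\ref{lat}),
$$\pi[\sigma]\in E(h_\sigma)=\sum_{\sigma_I\neq0}E(h_I).$$
On the cycles of $N_j$, therefore, $\pi$ takes values in $\bigoplus E_J$, and
its $E_J$-component vanishes on cycles in $N_j(D_J)$. Extend this component
linearly to all chains of $N_j$, so that it vanishes on $N_j(D_J)$. By
(\ref{dec}), we obtain a cocycle $u_j\in C^q(N_j,\cO)$ whose periods are given
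by~$\pi$. On $N_j$ we have $u_{j+1}-u_j\in P_j$. Since $\varprojlim^1P_j=0$,
the $u_j$ can be corrected so as to define a cocycle on~$N$.
\end{proof}

\section{Vector-valued weights}\label{weights}
We now work in the dual space, with co\"ordinates $\zeta=\xi+i\eta$.
Homogeneous means positively homogeneous of degree one, and functions on $S$
are extended to $\R^n$ by homogeneity.

Let $Z$ be a complex vector space of finite dimension $r$, and $(\ell_\alpha)$
a finite family spanning~$Z^*$. Let $h_\alpha$ be homogeneous Lipschitz
functions on~$\R^n$. For $v\neq0$ define
\begin{equation}\label{mu}
\mu(v,\xi)=\min\{h_\alpha(\xi):\ell_\alpha(v)\neq0\}.
\end{equation}

\begin{prop}\label{dbar}
Suppose that for each $\xi\in S$, the space $Z$ is spanned by vectors with
$\mu(v,\xi)+\mu(v,-\xi)\geq0$. Let $f$ be a smooth $\dbar$-closed $Z$-valued
$(0,1)$-form on $\C^n$ with
$$|\ell_\alpha f|\leq Ce^{h_\alpha(\xi)+A|\eta|}\quad\mbox{for all }\alpha.$$
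Then for each $\epsilon>0$ there are a constant $A'$ and a solution of
$\dbar w=f$ with
$$e^{-h_\alpha(\xi)-\epsilon|\xi|-A'|\eta|}\,\ell_\alpha w\in L^2(\C^n)
\quad\mbox{for all }\alpha.$$
\end{prop}

The proof needs a supply of plurisubharmonic functions. Put
$$Q=\{\zeta:\langle\zeta,\zeta\rangle=0\},\qquad
\Lambda=\{\zeta:\xi\wedge\eta=0\}=\C\cdot S.$$
For $\zeta\notin Q$, let $\lambda^2=\langle\zeta,\zeta\rangle$. Then
$\Re(\zeta/\lambda)\neq0$, and we let $\theta\in S$ be its direction. The pair
$(\lambda,\theta)$ is defined up to a common sign, and $\zeta=\lambda\theta$
on~$\Lambda$. Fix a smooth function $\chi$ on $\C^n\setminus0$, invariant
under~$\C^*$, with $0\leq\chi\leq1$, equal to $1$ near $\Lambda$ and to $0$
near~$Q$. For a smooth odd function $g$ on $S$, put
$$u_g(\zeta)=\chi(\zeta)\,(\Re\lambda)\,g(\theta),\qquad
\kappa(\zeta)=\chi(\zeta)\,(\Re\lambda)\,\theta.$$
Both are well defined, homogeneous, and smooth on $\C^n\setminus0$. Since
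$\kappa(\xi)=\xi$, we have $|\kappa(\zeta)-\xi|\leq C|\eta|$.

\begin{lem}\label{psh}
Given $\delta>0$ and finitely many smooth odd functions~$g$, there is a
continuous homogeneous function $\Psi$, with
$0\leq\Psi\leq\delta|\xi|+C|\eta|$, such that $\Psi$ and all the $u_g+\Psi$ are
plurisubharmonic.
\end{lem}
\begin{proof}
We include $g=0$ in the list. From
$2(\Im\lambda)^2=|\langle\zeta,\zeta\rangle|-|\xi|^2+|\eta|^2$ we see that
$|\Im\lambda|\leq|\eta|$, with equality only on~$\Lambda$. Put
$\psi=|\Im(\zeta,\lambda)|$, the norm being taken in $\R^{n+1}$. This function
is continuous, and plurisubharmonic off $Q$, hence everywhere. The Levi form of
$w\mapsto|\Im w|$ degenerates only in the direction $\Im w$. That direction is
tangent to the cone $\lambda^2=\langle\zeta,\zeta\rangle$ only if
$\lambda\Im\lambda=\langle\zeta,\eta\rangle$, which forces
$|\Im\lambda|=|\eta|$. So $\psi$ is smooth and strictly plurisubharmonic off
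$Q\cup\Lambda$. Take
$$\Psi=\delta|\zeta|+B\chi\,\frac{|\xi\wedge\eta|^2}{|\zeta|^3}+B'\psi.$$
At a point $\lambda\theta\neq0$ of $\Lambda$, the Levi form of
$|\xi\wedge\eta|^2/|\zeta|^3$ is non-negative with kernel $\C\theta$. Along
$\C\theta$, the function $u_g$ is harmonic and $|\zeta|$ is strictly
subharmonic. So for $B$ large, $u_g+\Psi-B'\psi$ is plurisubharmonic in a conic
neighbourhood of $\Lambda\setminus0$. Near $Q$ it equals $\delta|\zeta|$. What
remains is compact modulo dilations, and is dealt with by taking $B'$ large.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{dbar}]
Let $\delta=\epsilon/5$. We first replace $\mu$ by a weight that is locally
diagonal in a constant basis, then solve locally, and then patch.

\emph{Step 1.} For fixed $\xi$, the superlevel sets of $\mu(\cdot,\xi)$,
together with $0$, form a flag in~$Z$. Call a basis $(e_a)$ \emph{adapted} at
$\xi$ if
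\begin{equation}\label{adapted}
\mu\Big(\sum v^ae_a,\xi\Big)=\min_{v^a\neq0}\mu(e_a,\xi).
\end{equation}
Any two flags have a common adapted basis. For a basis adapted at both
$\pm\xi$, the hypothesis and (\ref{adapted}) give
$\mu(e_a,\xi)+\mu(e_a,-\xi)\geq0$ for every~$a$.

Let $m_1(\xi)\geq\dots\geq m_r(\xi)$ be the values of $\mu(\cdot,\xi)$ on an
adapted basis, and $F_k(\xi)$ the subspace where $\mu(\cdot,\xi)\geq m_k(\xi)$.
Since $\mu(v,\cdot)$ is Lipschitz uniformly in~$v$, the $m_k$ are continuous,
and $F_k$ is locally constant on $\Omega_k=\{m_k>m_{k+1}\}\subset S$. We have
$$\mu(v,\xi)=m_r(\xi)+\sum_{k<r,\ v\in F_k(\xi)}\big(m_k(\xi)-m_{k+1}(\xi)\big).$$
In this formula, replace $m_k-m_{k+1}$ by a smooth non-negative approximation
with compact support in $\Omega_k$, and replace $m_r$ by a smooth approximation
to $m_r+3\delta/2$. We obtain $\tilde\mu$ with
$\mu+\delta\leq\tilde\mu\leq\mu+2\delta$ on~$S$.

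Let $(e_a)$ be adapted at $\pm\xi_0$. For all $\xi$ near $\pm\xi_0$, the
function $\tilde\mu$ satisfies (\ref{adapted}) in this same basis, each
$\tilde\mu(e_a,\xi)$ is smooth, and
$\tilde\mu(e_a,\xi)+\tilde\mu(e_a,-\xi)>0$. Choose smooth odd functions
$g_a^\pm$ on $S$ with $g_a^\pm(\theta)=\pm\tilde\mu(e_a,\pm\theta)$
near~$\xi_0$. There $g_a^+>g_a^-$. So on the open cone where $\theta$ is near
$\pm\xi_0$,
\begin{equation}\label{max}
\tilde\mu(e_a,\kappa(\zeta))=\max\big(u_{g_a^+}(\zeta),u_{g_a^-}(\zeta)\big).
\end{equation}
On the interior of $\{\chi=0\}$ the same holds for any basis, with
$g_a^\pm=0$. Cover $\C^n\setminus0$ by finitely many such cones
${\mathcal C}_i$, with bases $(e^i_a)$ and functions $g_{ia}^\pm$.

\emph{Step 2.} Take $\Psi$ from Lemma~\ref{psh} for all the $g^\pm_{ia}$. Let
$0\leq\beta\leq1$ be smooth, equal to $0$ for $|\zeta|\leq1$ and to $1$ for
$|\zeta|\geq2$. Choose $C_0$ so that all the functions
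$\beta u_{g^\pm_{ia}}+\Psi+C_0\log(1+|\zeta|^2)$ are plurisubharmonic. For
$R\geq1$ and $A_1\geq0$, put
\begin{align*}
\Phi&=\Psi+A_1|\eta|+C_0R\log(1+|\zeta|^2/R^2)+\delta\sqrt{R^2+|\zeta|^2},\\
\phi^i_a&=\beta(\zeta/R)\max\big(u_{g^+_{ia}},u_{g^-_{ia}}\big)+\Phi,\\
\phi(v,\zeta)&=\beta(\zeta/R)\,\tilde\mu(v,\kappa(\zeta))+\Phi.
\end{align*}
By homogeneity, $i\partial\dbar\phi^i_a\geq\delta\omega$ on all of $\C^n$,
where $\omega=i\partial\dbar\sqrt{R^2+|\zeta|^2}$. This K\"ahler metric is
comparable to the Euclidean one divided by $R+|\zeta|$. Define norms on $Z$ by
$$\Big|\sum v^ae^i_a\Big|_i^2=\sum|v^a|^2e^{-2\phi^i_a(\zeta)}.$$
On ${\mathcal C}_i\cup\{|\zeta|<R\}$ we have $\phi^i_a=\phi(e^i_a,\cdot)$ by
(\ref{max}), and $\phi$ satisfies (\ref{adapted}) in the basis $(e^i_a)$. It
follows that the norms $|\cdot|_i$ are equivalent on the overlaps of these
sets, with constants independent of $\zeta$ and~$R$.

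Regard $(0,p)$-forms as $(n,p)$-forms. By the H\"ormander--Demailly theorem
\cite{de}, for $p\geq1$ each $\dbar$-closed form in $L^2(\omega,|\cdot|_i)$ has
a primitive whose norm is at most $C_\delta$ times its own. Let $K_i$ be
orthogonal projection onto the closed forms, followed by the minimal primitive.
Then $\|K_i\|\leq C_\delta$, and $\dbar K_i+K_i\dbar=1$ on $(n,1)$-forms in the
domain of~$\dbar$.

\emph{Step 3.} Choose smooth real functions with $\sum\tau_i^2=1$, supported in
${\mathcal C}_i\cup\{|\zeta|<1\}$ and constant along rays for $|\zeta|\geq1$.
Replace them by $\tau_i(\zeta/R)$, so that $|d\tau_i|_\omega\leq CR^{-1/2}$.
Use the global norm $|v|^2=\sum\tau_i^2|v|_i^2$, and put
$Kf=\sum\tau_iK_i(\tau_if)$. For a closed square-integrable $(n,1)$-form~$f$,
$$\dbar Kf=f+\sum\dbar\tau_i\wedge K_i(\tau_if)
-\sum\tau_iK_i(\dbar\tau_i\wedge f).$$
The last two terms have norm at most $CR^{-1/2}\|f\|$, with $C$ independent
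of~$R$. Fix $R$ so large that $\dbar K$ is invertible on such forms. Each of
them then has a square-integrable primitive.

It remains to compare norms. If $A_1$ is large enough, there are constants with
\begin{equation}\label{compare}
\delta|\zeta|+A|\eta|-C\leq\phi(v,\zeta)-\mu(v,\xi)
\leq\epsilon|\xi|+A'|\eta|+C.
\end{equation}
Given $\xi$, choose a basis $(\ell_b)_{b\in B}$ of $Z^*$ from the $\ell_\alpha$
greedily, in order of increasing $h_\alpha(\xi)$. Then each $\ell_\alpha$ is a
combination of those $\ell_b$ with $h_b(\xi)\leq h_\alpha(\xi)$. So the dual
basis satisfies $\mu(e'_b,\xi)=h_b(\xi)$. Only finitely many bases arise in
this way. Writing $f=\sum(\ell_bf)e'_b$, we see from (\ref{compare}) that the
given form decays exponentially in our norm. It therefore has a
square-integrable primitive $w=\sum w^ae^i_a$. Finally,
$\ell_\alpha(e^i_a)\neq0$ implies $\mu(e^i_a,\xi)\leq h_\alpha(\xi)$. So
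(\ref{compare}) gives
$|\ell_\alpha w|\leq C|w|e^{h_\alpha(\xi)+\epsilon|\xi|+A'|\eta|}$, as required.
\end{proof}

\section{Closed range}\label{closed}
We keep the notation (\ref{mu}), now with $h_\alpha=h_{W_\alpha}$ for non-empty
bounded convex open sets~$W_\alpha$.

\begin{prop}\label{rel}
Suppose that for each $\xi\in S$, the space $Z$ is spanned by vectors with
$\mu(v,\xi)+\mu(v,-\xi)>0$. Then
$${\mathcal R}=\Big\{(f_\alpha)\in\bigoplus\cO(T_{W_\alpha}):
\sum f_\alpha\otimes\ell_\alpha=0\mbox{ in }E\otimes Z^*\Big\}$$
is a closed subspace.
\end{prop}
\begin{proof}
Let $c=(c_\alpha)$ run through the linear relations among the $\ell_\alpha$
that have minimal support, one for each support. Every relation is a
combination of those $c$ whose supports lie in its own. Let $W_c$ be the convex
hull of the $W_\alpha$ with $c_\alpha\neq0$. Splitting the $f_\alpha$ by
Proposition~\ref{split}, we see that ${\mathcal R}$ is the image of
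$$\rho:\bigoplus_c\cO(T_{W_c})\to\bigoplus_\alpha\cO(T_{W_\alpha}),\qquad
(g_c)\mapsto\Big(\sum_cc_\alpha g_c\Big).$$
By the closed range theorem for Fr\'echet spaces, it suffices to show that each
functional annihilating $\ker\rho$ lies in the image of the transpose
of~$\rho$.

Evaluate functionals on $e^{\langle\zeta,z\rangle}$. By the
Ehrenpreis--Martineau theorem \cite[\S4.5]{ho}, this identifies the dual of
$\cO(T_U)$, for $U$ bounded, convex, and open, with the entire functions
satisfying
\begin{equation}\label{pw}
|F(\zeta)|\leq Ce^{h_U(\xi)-\epsilon|\xi|+A|\eta|}
\quad\mbox{for some }C,A,\epsilon>0.
\end{equation}
Let $(\hat F_c)$ be the transform of a functional annihilating $\ker\rho$. The
$\hat F_c$ satisfy every linear relation that holds among the vectors~$c$.
Hence $\hat F_c=\sum c_\alpha F_\alpha$ for some entire functions~$F_\alpha$.
We shall find an entire $Z$-valued $G$ such that each
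$F_\alpha-\ell_\alpha G$ satisfies (\ref{pw}) with $U=W_\alpha$. These
differences then define the required preimage.

Given $\zeta_0$, let $B$ be a greedy basis at $\Re\zeta_0$ as in the previous
proof. Define the entire function $G_B$ by $\ell_bG_B=F_b$ for $b\in B$. For
$\alpha\notin B$, let $c$ be the relation expressing $\ell_\alpha$ in this
basis. Then $F_\alpha-\ell_\alpha G_B=\hat F_c/c_\alpha$, and
$h_{W_c}=h_\alpha$ at $\Re\zeta_0$. So on the unit ball about $\zeta_0$,
\begin{equation}\label{local}
|F_\alpha-\ell_\alpha G_B|\leq Ce^{h_\alpha(\xi)-\epsilon|\xi|+A|\eta|}
\quad\mbox{for all }\alpha,
\end{equation}
with constants independent of~$\zeta_0$. Patch the $G_B$ by a partition of
unity with bounded overlap and bounded derivatives. We get a smooth $G_0$ such
that both $F_\alpha-\ell_\alpha G_0$ and $\ell_\alpha\dbar G_0$ obey the bound
in~(\ref{local}).

Decrease $\epsilon$ so that the functions $h_\alpha-\epsilon|\xi|$ satisfy the
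hypothesis of Proposition~\ref{dbar}. This is possible by compactness of~$S$.
Solve $\dbar w=\dbar G_0$ with loss $\epsilon/2$, and put $G=G_0-w$. The
functions $F_\alpha-\ell_\alpha G$ are entire, and the mean value inequality
gives~(\ref{pw}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{haus}]
A hyperplane $\Pi$ divides $V$ into open sets $V_\pm$. Consider the
Mayer--Vietoris sequence
\begin{multline*}
H_q(V_+)\oplus H_q(V_-)\to H_q(V)\to H_{q-1}(V\cap\Pi)\\
\to H_{q-1}(V_+)\oplus H_{q-1}(V_-)\to H_{q-1}(V).
\end{multline*}
It shows that the condition of the theorem is equivalent to (T) together with
\begin{equation}\tag{S}
H_q(V_+)\oplus H_q(V_-)\to H_q(V)\mbox{ is surjective for every }\Pi.
\end{equation}

If (T) fails, then $H^q(T_V,\cO)$ is not Hausdorff by Theorem~\ref{per}.
Suppose that (S) fails for $\Pi=\{\langle\xi,x\rangle=t\}$. Then a non-zero
class in $H^q(V)$ has two representing cocycles $c_\pm$, vanishing respectively
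on $N(D(\pm\xi,\pm t))$. By Runge's theorem there are polynomials $g_k$ in
$\langle\xi,z\rangle$ that tend to $1$ where $\langle\xi,x\rangle<t$ and to $0$
where $\langle\xi,x\rangle>t$, locally uniformly. The coboundaries
$g_k(c_+-c_-)$ converge to~$c_+$. This has a non-zero period, so again
$H^q(T_V,\cO)$ is not Hausdorff.

Conversely, assume (T) and (S), and that $Z=H_q(V)$ is finite-dimensional. By
Theorem~\ref{per}, it suffices to show that a limit $u$ of coboundaries has no
periods.

Fix $\xi$. As $t$ varies, the images of the $H_q(V_\pm)$ form two flags in~$Z$.
Let $v$ belong to a basis adapted to both. The values of $t$ for which $v$
comes from $V_+$ form a non-empty open set, as do those for which it comes
from~$V_-$. By (S), these two sets cover $\R$, so they meet. Thus, for
some~$t$, the class $v$ is represented both by a cycle in $N(D(\xi,t))$ and by
a cycle in $N(D(-\xi,-t))$. The same cycles serve for nearby~$\xi$. By
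compactness there is one $N_k$ containing such cycles for every~$\xi$. In
particular, $H_q(N_k)\to Z$ is onto. Choose $l\geq k$ so that its kernel dies
in $H_q(N_l)$. Each scalar $q$-cocycle on $N_l$ then defines an element
of~$Z^*$, by evaluation on the cycles of~$N_k$.

Apply (\ref{dec}) to $N_l$. For each $J$ choose a basis of the cocycles in
$C^q(N_l|D_J)$. List all these cocycles as $z_\alpha$, let $W_\alpha$ be the
corresponding set $U^J$, and let $\ell_\alpha\in Z^*$ be the corresponding
functional. The $\ell_\alpha$ span~$Z^*$, because $D_J=\emptyset$ occurs. If
$v$ is represented in $N_k(D(\xi,t))$ and $\ell_\alpha(v)\neq0$, then
$W_\alpha$ meets $D(\xi,t)$. So the basis vectors above have $\mu(v,\xi)>t$ and
$\mu(v,-\xi)>-t$, and Proposition~\ref{rel} applies.

The map $(f_\alpha)\mapsto\sum f_\alpha z_\alpha$ is a continuous surjection
from $\bigoplus\cO(T_{W_\alpha})$ onto the Fr\'echet space of cocycles in
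$C^q(N_l,\cO)$. It is therefore open. The inverse image of the set of cocycles
with no periods over $N_k$ is the closed subspace~${\mathcal R}$. So that set
is closed. It contains the coboundaries, and hence the restriction of~$u$.
\end{proof}

\section{Non-convex symmetric cones}\label{cones}
Let $V$ be an open cone. Rescaling compact sets shows that $V\cap D(\xi,t)$ has
the homology of $V$ if $t<0$, and that of $V\cap D(\xi,0)$ if $0\leq t<\infty$.
So only the half-spaces $D_A=\{x:\langle A,x\rangle<0\}$ for $A\in\R^n$ need be
considered, including $D_0=\emptyset$.

Suppose there is a submersion from $V$ onto a compact $s$-dimensional
manifold~$\Sigma$ whose fibres $C_\sigma$ are convex cones. Put
$$Y_A=\{\sigma\in\Sigma:\langle A,x\rangle\geq0\mbox{ for all }x\in C_\sigma\}.$$
The submersions $V\to\Sigma$ and $V\cap D_A\to\Sigma\setminus Y_A$ have
contractible fibres. So by Poincar\'e duality,
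$$H_k(V,V\cap D_A)\cong H_k(\Sigma,\Sigma\setminus Y_A)
\cong\check H^{s-k}(Y_A,{\mathrm{or}}_\Sigma),$$
where ${\mathrm{or}}_\Sigma$ is the orientation sheaf. Theorem~\ref{van} now
gives the following.

\begin{cor}
$H^k(T_V,\cO)\neq0$ if and only if
$\check H^{s-k}(Y_A,{\mathrm{or}}_\Sigma)\neq0$ for some $A\in\R^n$.
\end{cor}
For the cones below, \cite[\S6]{beg} suggests that the interesting cohomology
should lie in degree~$s$. We shall see that $s$ is the highest degree that
occurs. For the matrix cones, however, degenerate matrices $A$ contribute
cohomology in lower degrees as well.

\subsection{First example}
Let $V=\{(x',x'')\in\R^p\times\R^q:|x'|>|x''|\}$ with $p\geq2$. It maps to
$\Sigma=S^{p-1}$ by $x'/|x'|$. For $A\neq0$, the set
$Y_A=\{\sigma:\langle A',\sigma\rangle\geq|A''|\}$ is a cap, a point, or empty.
Hence $H^k(T_V,\cO)\neq0$ exactly for $k=0$ and $k=p-1$. The hyperplane $x_1=0$
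shows that $H^{p-1}(T_V,\cO)$ is not Hausdorff.

\subsection{Second example}
Let $\K$ be $\R$, $\C$, or ${\mathbb H}$, of real dimension~$d$. Let $V$ be the
cone of Hermitian $m\times m$ matrices over $\K$ of signature $(p,q)$, where
$m=p+q$ and $pq\neq0$. Taking the sum of the positive eigenspaces maps $V$ onto
$\Sigma=\Gr_p(\K^m)$, so $s=dpq$. For the trace pairing,
$$Y_A=\{P:A\geq0\mbox{ on }P\mbox{ and }A\leq0\mbox{ on }P^\perp\}.$$
Since ${\mathrm{GL}}(m,\K)$ preserves $V$, we may take
$A=\operatorname{diag}(1_a,-1_b,0)$. Then $Y_A$ is empty unless $a\leq p$ and
$b\leq q$. In that case the flow $e^{tA}$, for $t\geq0$, maps $Y_A$ into
itself, and the images decrease to
$$Y^0_A=\{P:\K^a\subset P\perp\K^b\}\cong\Gr_{p-a}(\K^{m-a-b}).$$
Here $\K^a$ and $\K^b$ are the $\pm1$ eigenspaces of~$A$. So $Y_A$ and $Y_A^0$
have the same \v{C}ech cohomology.

For $\K=\R$, we have ${\mathrm{or}}_\Sigma={\mathcal L}^m$, where
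${\mathcal L}$ is the orientation sheaf of the tautological bundle. Thus
$H^k(T_V,\cO)\neq0$ if and only if
$$H^{pq-k}(\Gr_i(\R^{i+j}),{\mathcal L}^m)\neq0\quad
\mbox{for some }0\leq i\leq p,\ 0\leq j\leq q.$$
For $p=q=2$ the degrees are $0$, $3$, and~$4$, although $H^3(V)=0$.

For $\K=\C$ or ${\mathbb H}$, the degrees are $0,d,2d,\dots,dpq$. Here $Y_A^0$
is a union of Schubert cells, all of even dimension. So
$H^k(V,V\cap D_A)\to H^k(V)$ is injective. Hence (T) holds in every degree, and
Theorem~\ref{per} identifies each $H^k(T_V,\cO)$ with a space of periods.

The image of this injection is spanned by the Schubert classes whose Young
diagrams, inside the $p\times q$ rectangle, contain the first $a$ rows and the
first $b$ columns. Condition (S) asks that the images for $A$ and $-A$ meet
only in zero whenever $A\neq0$. A diagram belonging to both contains a full row
and a full column, so it has at least $m-1$ boxes. For $(a,b)=(1,0)$, every
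diagram containing a full row and a full column belongs to both. By
Theorem~\ref{haus}, for $1\leq j\leq pq$,
$$H^{dj}(T_V,\cO)\mbox{ is Hausdorff}\iff j<m-1.$$

\subsection{Third example}
Let $V$ be the cone of real $m\times m$ matrices with positive determinant,
where $m\geq2$. Polar decomposition maps it onto $\Sigma={\mathrm{SO}}(m)$, so
$s=m(m-1)/2$ and
$$Y_A=\{g\in{\mathrm{SO}}(m):A^tg+g^tA\geq0\}.$$
If $\det A<0$, we may take $A$ to be orthogonal. Then $A^tg$ has an eigenvalue
$-1$, and $Y_A$ is empty. Otherwise we may take
$A=\operatorname{diag}(1_r,0)$. Then $Y_A$ consists of the matrices
$\operatorname{diag}(\exp X,g')$, where $X$ is skew with operator norm at most
$\pi/2$ and $g'\in{\mathrm{SO}}(m-r)$. Therefore
$$H^k(T_V,\cO)\neq0\iff H^{s-k}({\mathrm{SO}}(l))\neq0
\mbox{ for some }l\leq m.$$
For $m=3$ the degrees are $0$, $2$, and~$3$, although $H^2(V)=0$.

\end{document}
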